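\documentclass[11pt,oneside,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\pz}{\partial_z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[A non-entropic zero-filter limit]{The filtered Burgers equation with continuous data and a non-entropic zero-filter limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Leray regularisation of Burgers' equation, in which the unknown is transported by its own local average. It has been conjectured that, for continuous initial data, the solutions approach the entropy solution as the filter size tends to zero. We show that this is false for the top-hat filter, and for a dense set of filters in $W^{1,1}$. For each of these filters we construct a single absolutely continuous, compactly supported datum for which a zero-filter limit contains an expansion shock. The proof is carried out in Lagrangian coordinates and rests on two facts: (i) a shock stores the states it absorbs in an exponentially thin layer, and (ii) two small upward jumps can extract these states and turn them into a larger upward jump.
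\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Burgers' equation
\begin{equation}\label{eq:burgers}
\pt u+\px\bigl(u^2/2\bigr)=0
\end{equation}
is the basic model of shock formation. Its weak solutions are not determined by their initial data, and the physically relevant one is the entropy solution. For bounded data this solution is continuous in time with values in $L^1_{\mathrm{loc}}$, and it satisfies Oleinik's inequality
\begin{equation}\label{eq:oleinik}
u(x+\ell,t)-u(x,t)\le \ell/t,\qquad \ell>0,\ t>0,
\end{equation}
see \cite{Daf}. In particular, it has no upward jumps at positive times.

Viscosity is the classical way of selecting this solution. A regularisation without viscosity, going back to Leray \cite{Ler}, replaces the transport velocity by a local average. This gives the filtered Burgers equation, or Leray--Burgers equation,
\begin{equation}\label{eq:model}
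\pt u+w\,\px u=0,\qquad w=\Phi_\alpha\star u,\qquad u(\cdot,0)=u_0.
\end{equation}
Here $\Phi_\alpha=\alpha^{-1}\Phi(\cdot/\alpha)$, the number $\alpha>0$ is the filter size, and $\Phi$ is a \emph{filter}: a bounded, even, nonnegative function of unit mass that is non-increasing on $(0,\infty)$. Standard examples are the Helmholtz filter $\frac12e^{-|x|}$, the Gaussian, and the top-hat filter $\frac12\chi_{(-1,1)}$. Solutions of \eqref{eq:model} exist globally and keep their range and total variation. For data of bounded variation they are therefore compact in the zero-filter limit $\alpha\to0$, and the problem is to identify the limit points.

For the Helmholtz filter, Bhat and Fetecau \cite{BF1} proved that the limit points are weak solutions of \eqref{eq:burgers}, and they gave numerical evidence for the entropy condition. Norgard and Mohseni \cite{NM1,NM2} set up the model for filters in $W^{1,1}$. They obtained the entropy solution for bell-shaped $C^1$ data and a class of differential filters, and conjectured that it is obtained for every continuous datum \cite[Section~1]{NM2}. Coron, Keimer, and Pflug \cite{CKP} proved convergence to a weak solution for symmetric averages, and to the entropy solution for certain quasi-convex and quasi-concave data. Ghoshal, Venkatesh, and Wiedemann \cite{GVW} proved convergence for Lipschitz data until the first shock appears. Some restriction on the data is necessary, because \eqref{eq:model} merely transports an upward jump \cite{BF2,GVW}. To our knowledge, all earlier examples of non-convergence for \eqref{eq:model} have such a jump in the datum.

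More is known when the filter is placed in the flux of a conservation law. Convergence can fail for general kernels \cite{CCS}, whereas it holds for large classes of the one-sided monotone kernels used in traffic flow \cite{CDH,CCMS}. The counterexamples in \cite{CCS} concern the equation $\pt u+\px(wu)=0$, and do not carry over to \eqref{eq:model}.

Two steps in our argument have counterparts in the analysis of a nonlocal traffic model by Coclite, Karlsen, and Risebro \cite{CKR}. They pass to Lagrangian coordinates, where the spacing between particles is driven by the derivative of a filtered quantity. They then write this derivative as an integral of finite differences against the positive measure $-\Phi_\alpha'$. This produces estimates for the filtered variable that do not depend on $\alpha$, even when the unfiltered variable oscillates. The same two steps apply to \eqref{eq:model}. They give upper and lower bounds for the rate of change of $\alpha$ times the logarithm of the spacing, in terms of the values of $u$ at distances of order $\alpha$. With these bounds we can follow layers of width $e^{-c/\alpha}$ over times of order one, without knowing what $u$ does inside them.

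In this paper we use these bounds to show that \emph{continuity of the datum does not imply convergence to the entropy solution}. For the top-hat filter we construct an absolutely continuous, compactly supported function $u_0$, independent of $\alpha$, and a sequence $\alpha_n\to0$ along which the solutions converge to a weak solution of \eqref{eq:burgers} with an upward jump at a positive time. We do the same for a set of filters that is dense among all filters in $W^{1,1}$. The precise statement is Theorem~\ref{thm:main}.

The mechanism is easiest to see for the top-hat filter. If $p<q<2p$, the odd step function with jumps $p,-q,p$ at the points $-\alpha p/q,\,0,\,\alpha p/q$ is a stationary solution. The quantity $2\alpha\px w$ equals $2p-q>0$ at the middle jump and $p-q<0$ at the outer ones. Thus the shock is stretched, while the upward jumps are compressed. Suppose now that the shock has been formed from continuous data, and that it was once much stronger. When it is stretched, it returns the states it has absorbed, and these accumulate in the outer jumps. The configuration is unstable, and it eventually releases an upward jump that is larger than the two it started with. We arrange infinitely many of these amplifiers in a binary tree, so that the jumps needed to start the process become arbitrarily small.

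All our filters are compactly supported and constant near the origin, and our data are not Lipschitz continuous. We make no claim about the Gaussian, about the differential filters of \cite{NM2}, or about the variant of \eqref{eq:model} in which the datum is filtered as well.

\smallskip

The remaining sections are organised in the following way. Section~\ref{sec:lagr} contains the Lagrangian formulation and the basic estimates. Section~\ref{sec:shock} describes the inside of a single shock. In Section~\ref{sec:amp} we let this shock interact with two pulses. The datum is constructed in Section~\ref{sec:limit}.

\section{Lagrangian formulation}\label{sec:lagr}

Fix $R\ge2$. Let $\cF_R$ be the set of filters that equal a constant $\gamma$ on $(-1,1)$, are continuous on $(1,\infty)$, and vanish outside $[-R,R]$. The top-hat filter is one of them. From now on $\Phi\in\cF_R$, and we set
\[
K(r)=\int_0^r\Phi,\qquad \nu=-\Phi'\ \text{ on }(0,\infty),\qquad H(r)=\gamma r-K(r).
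\]
Then $\nu$ is a positive measure on $[1,R]$ of mass $\gamma\in[\frac1{2R},\frac12]$, with no atom except possibly at $1$. The function $K$ is odd, and equals $\frac12$ on $[R,\infty)$. The function $H$ vanishes on $[0,1]$, and $H'(r)=\nu([1,r])$ for $r>1$.

All data below have bounded variation and are constant near $\pm\infty$. Let $X(z,t)$ be the trajectory of $w$ that starts at $z$. We call $z$ its \emph{label}. With $c=\frac12(u_0(-\infty)+u_0(\infty))$, the problem \eqref{eq:model} reads
\begin{equation}\label{eq:lagr}
\pt X(z,t)=c+\int_\R K\Bigl(\frac{X(z,t)-X(z',t)}{\alpha}\Bigr)\,du_0(z'),\qquad u(X(z,t),t)=u_0(z).
\end{equation}
This is a globally Lipschitz differential equation for $X-z$ in the space of bounded continuous functions, so it has a unique global solution. Since $w$ is Lipschitz in $x$, the map $X(\cdot,t)$ is increasing and bi-Lipschitz. We shall use four elementary properties.

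\begin{itemize}
\item[(P1)] The range and the total variation of $u$ are conserved. Since $K$ is odd, $\int x\,du$ is conserved if $c=0$, and $\int u\,dx$ is conserved if $u_0$ has compact support.
\item[(P2)] Translates of $u$, as well as $-u(-x,t)$ and $a+u(x-at,t)$, are solutions. For $\kappa,\lambda>0$, the function $\kappa u(x/\lambda,\kappa t/\lambda)$ is a solution with filter size $\lambda\alpha$.
\item[(P3)] If the right end state of one solution is the left end state of another, the two can be joined into one solution as long as their non-constant parts stay in this order and more than $R\alpha$ apart.
\item[(P4)] Fix $\alpha$ and the end states. Among data whose derivatives have uniformly bounded mass and support, $X$ (locally uniformly) and $u(\cdot,t)$ (in $L^1$) depend continuously on $(u_0,\Phi)$ with respect to the $L^1$ distance.
\end{itemize}
To see (P4), note that the flows are uniformly bi-Lipschitz on bounded time intervals, and that each of their limit points solves the limit problem.

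The spacing $y=\pz X$ satisfies $\pt y=\pz\bigl(w(X,t)\bigr)$. For a compact interval of labels $J$, we write $|J|$ for the length of its image $X(J,t)$ at the time under consideration. We often identify $J$ with this image. As in \cite{CKR}, we express the derivative of the filtered variable through $\nu$:
\begin{equation}\label{eq:strain}
\frac{d}{dt}|J|=\int_{X(J,t)}\px w\,dx,\qquad
\alpha\,\px w(x)=\int\bigl[u(x+\alpha r)-u(x-\alpha r)\bigr]\,\nu(dr).
\end{equation}
The \emph{depth} of $J$ is
\[
\dep J=-\alpha\log\bigl(|J|/\alpha\bigr),
\]
and a single label has infinite depth. By \eqref{eq:strain}, the time derivative of $\dep J$ is the mean value of $-\alpha\px w$ over $J$. We call $J$ \emph{thin} if its depth has a positive lower bound independent of $\alpha$. In that case $|J|=o(\alpha)$, so the values of $u$ on $J$ contribute only $o(1)$ to $w$. The two intervals of length $R\alpha$ adjacent to $X(J,t)$ are the \emph{flanks} of $J$.

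The filter size is always taken sufficiently small. The symbols $o(1)$ and $O(\alpha)$ refer to the limit $\alpha\to0$. They are uniform in time and in the parameter $s$ of Section~\ref{sec:amp}, but may depend on the filter and on all other parameters.

The first lemma collects the consequences of the positivity of $\nu$.

\begin{lemma}\label{lem:rules}
Assume that $|u|\le M$, and let $J$ be an interval of labels.
\begin{enumerate}
\item[(i)] The depth of $J$ changes at a rate of at most $M$ in absolute value.
\item[(ii)] If $|J|\le\alpha$, each label in $J$ has velocity within $M|J|/\alpha$ of $(a+b)/2$, and the depth of each subinterval of $J$ has time derivative $\gamma(a'-b')$. Here $a,a'$ are weighted means of $u$ over the left flank of $J$, and $b,b'$ are weighted means over the right flank.
\item[(iii)] Suppose that $u\ge a$ on the left flank and $u\le b$ on the right flank. Suppose also that the oscillation of $u$ on $J$ is at most $k$ after a fixed number of thin intervals have been removed. Then
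\[
\frac{d}{dt}|J|\le-\bigl(a-b-k-o(1)\bigr)K\bigl(|J|/\alpha\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:strain} and $2\gamma\le1$. In (ii), the points $x\pm\alpha r$ in \eqref{eq:strain} lie in the flanks. Moreover, $\Phi_\alpha(x-\cdot)$ has mass $\frac12$ on each side of $x$ and mass $\gamma|J|/\alpha$ on $J$.

For (iii), let $X(J,t)=[x_1,x_2]$ and $D=|J|/\alpha$. The derivative of $|J|$ is the integral of $u$ against $\Phi_\alpha(x_2-\cdot)-\Phi_\alpha(x_1-\cdot)$. This kernel is odd about the midpoint of $J$ and nonnegative to the right of it. Its mass on the right flank is $K(D)$, and its mass on the right half of $J$ is $2K(D/2)-K(D)\le K(D)$. If $D\le1$, it vanishes on $J$. If $D\ge1$, then $K(D)\ge\gamma$, and thin intervals contribute $o(1)$.
\end{proof}

For $\ell>R\alpha$, the pulse $h\chi_{(0,\ell)}(x-ht/2)$ is an exact solution. The next lemma says that a pulse with thin edges moves in the same way, and that its front collects any small nonnegative states in its path.

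\begin{lemma}\label{lem:sweep}
Let $u_0$ be bounded independently of $\alpha$, and let $P<Q$ be intervals of labels, with $u_0=0$ to the left of $P$ and $u_0=h>0$ between $P$ and $Q$. Suppose that at time $t_0$ the interval $Q$ is thin, $\dep P\ge d$, and the gap between $P$ and $Q$ has a positive lower bound independent of $\alpha$. Let $k\le h/10$. As long as $h(t-t_0)/2\le d-1$ and $0\le u\le k$ on the right flank of $Q$, the following statements hold.
\begin{enumerate}
\item[(a)] $P$ has velocity $h/2+o(1)$, and $\dep P\ge d-h(t-t_0)/2$.
\item[(b)] $Q$ is thin, and its velocity lies in $[h/2,(h+k)/2]$ up to $o(1)$.
\item[(c)] Let $F=[\min Q,z]\supset Q$, and suppose that $0\le u\le k$ on $F\setminus Q$ and on the right flank of $F$. Once $|F|\le(R+1)\alpha$, it takes a time $O(\alpha)$ until $|F|\le\alpha$. From then on $\dep F$ increases at a rate of at least $\gamma(h-k)$.
\end{enumerate}
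\end{lemma}

\begin{proof}
While the gap exceeds $R\alpha$, (a) and (b) follow from Lemma~\ref{lem:rules}(ii). They show that the gap decreases by at most $o(1)$, so it never falls to $R\alpha$. Part (c) follows from parts (iii) and (ii) of the same lemma.
\end{proof}

\section{Analysis of a single shock}\label{sec:shock}

In this section and the next, $B$ is a number that is sufficiently large in terms of $R$, and $0<\beta\le B^{-3}$. Let $N$ be the odd, continuous function with
\[
N=-\beta\ \text{ on }(-\infty,-3],\qquad N=B\ \text{ on }[-2,-\tfrac14],
\]
which is affine on $[-3,-2]$ and on $[-\frac14,\frac14]$. The entropy solution with this datum develops a stationary shock at the origin. A label $z\le-1$ with $N(z)>0$ enters the shock at the time $\tau(z)=|z|/N(z)$, which is strictly decreasing in $z$. For $t\ge1/B$, let $U(t)=N(\tau^{-1}(t))$ be the state entering at time $t$. Then $U=B$ on $[1/B,2/B]$, and $2\le tU(t)\le3$ for $t\ge2/B$. Hence
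\begin{equation}\label{eq:I}
I:=\int_{2/B}^1U(t)\,dt\quad\text{satisfies}\quad 1\le I\le3\log(B/2).
\end{equation}
Define the labels $-3<z_1<z_2<-2$ by $N(z_1)=1$ and $\tau(z_2)=3/4$. Note that $N(z_2)\le4$.

The following lemma shows that the depth of a label in the filtered shock records the time at which it was absorbed.

\begin{lemma}\label{lem:shock}
Let $u_0=N$. Then $X(z,t)=z+tN(z)+O(\alpha)$ for $z\le z_1$ and $0\le t\le1$. At $t=1$,
\[
\dep[z_2,0]\ge\gamma-o(1),\qquad \dep[-2,0]=2\gamma I+o(1),\qquad \dep[-1,0]=2\gamma(I+1)+o(1).
\]
\end{lemma}

\begin{proof}
The solution is odd, so for $x<0$
\begin{equation}\label{eq:odd}
w(x)=\int_{-\infty}^0\bigl[\Phi_\alpha(x-\xi)-\Phi_\alpha(x+\xi)\bigr]u(\xi)\,d\xi.
\end{equation}
The bracket is nonnegative, and its integral over $\xi<x$ is $K(2|x|/\alpha)$. We first work on the largest time interval in $[0,1]$ on which $X(z_1,t)\le-1$. There $u\ge0$ on $[-1,0]$, and hence $w\ge0$ on $[-\frac12,0]$.

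For $t\le1/B$, the label $-\frac14$ has the state $B$ on its left flank, so its velocity is at least $BK(2|X|/\alpha)$. From the time $\frac1{2B}+O(\alpha)$ on, it therefore stays within $\alpha/4$ of the origin. Before that time, the labels $z\le-1$ lie in $x\le-\frac13$. Since $u$ is non-decreasing to the left of $X(-\frac14,t)$, it follows that $\px w\ge0$ along the trajectory of each label $z\le-1$ until it enters the region $x>-(R+1)\alpha$. It never leaves this region again. Consequently, $u$ has Lipschitz constant at most $B+1$ to the left of $\min\{X(-\frac14,t),-(R+1)\alpha\}$, and
\[
\pt X(z,t)=N(z)+O(\alpha)\qquad\text{if }z\le-1\text{ and }X(z,t)\le-(2R+1)\alpha.
\]
In particular $X(z_1,t)\le-\frac32$, so the time interval is all of $[0,1]$. This proves the first claim.

A label $z\le-1$ with $\tau(z)<1$ reaches $-(2R+1)\alpha$ at time $\tau(z)+O(\alpha)$. By \eqref{eq:odd}, its velocity is then at least $K(2|X|/\alpha)$, so after a further time $O(\alpha)$ it stays within $\alpha/4$ of the origin. Thus, for $1/B<t<1$, the labels found in $[-(R+1)\alpha,-\alpha/2]$ converge to $\tau^{-1}(t)$ as $\alpha\to0$. By \eqref{eq:strain}, $\alpha\px w\to-2\gamma U(t)$ uniformly for $|x|\le\alpha/4$. Integration in time gives
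\[
\dep[z,0]\longrightarrow2\gamma\int_{\tau(z)}^1U(t)\,dt\qquad\text{at }t=1.
\]
It remains to take $z=z_2,-2,-1$.
\end{proof}

\section{Interaction of the shock with two pulses}\label{sec:amp}

Set $\eps=\beta/(8B)$ and $E=\beta B$. In this section we assume that the filter drops at the edge of its plateau, in the sense that
\begin{equation}\label{eq:drop}
\nu\bigl([1,1+\eps]\bigr)\ge1/\log B.
\end{equation}
Thus $H'\ge1/\log B$ on $(1+\eps,\infty)$. Constants denoted by $C$ depend only on $R$.

We first specify the pulses. Let $B^{3/4}\le h\le B/4$, $6\le L\le12$, and $1\le m\le2$. A \emph{source of type $(h,L,m)$} assigns to each small $\alpha$ an $L^1$-continuous path $s\mapsto g_{\alpha,s}$ of initial data, defined on a compact interval. We require that the total variation is bounded independently of $\alpha$ and $s$, and that:
\begin{itemize}
\item[(S1)] $g=g_{\alpha,s}$ is supported in $[-B,-4]$, $|g|\le B/4$, and $\int g=m$.
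\item[(S2)] The solution with datum $g$ vanishes for $x\ge-4$ and $0\le t\le1$.
\item[(S3)] There are intervals of labels $P<Q$ such that $g=h$ between them, and $g=0$ to the left of $P$ and to the right of $Q$. At $t=1$, the interval $Q$ is thin and $\dep P\ge20$.
\item[(S4)] The label $\max P$ depends continuously on $s$, and the range of $s\mapsto X(\max P,1)$ is $[-L-1,-L+1]$.
\end{itemize}
By conservation of mass, the gap between $P$ and $Q$ at $t=1$ is $m/h+o(1)$.

Given two sources $g,g'$ of the same type, we consider the datum
\begin{equation}\label{eq:datum}
u_0(x)=N(x)+g_{\alpha,s}(x)-g'_{\alpha,s'}(-x).
\end{equation}
It satisfies $|u_0|\le B$ and $\int x\,du_0=0$. By (P1), $\int x\,du=0$ at all times. Writing $x_0=X(0,t)$, we can express this as
\begin{equation}\label{eq:moment}
\int_{-\infty}^{x_0}(u+\beta)\,dx-\int_{x_0}^\infty(\beta-u)\,dx=2\beta x_0.
\end{equation}
Let $Q'<P'$ be the reflections of the intervals belonging to $g'$, and set
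\[
F=[\min Q,z_1],\qquad S=[z_2,-z_2],\qquad F'=[-z_1,\max Q'],\qquad J=[\min Q,\max Q'].
\]
Let $x_-$ and $x_+$ be the positions of the labels $\max P$ and $\min P'$, and put $d_\pm=|x_\pm-x_0|/\alpha$.

We shall twice meet the situation where $u$ is constant outside three thin intervals located at $x_-,x_0,x_+$, across which it changes by $p$, $2\beta-2p$, and $p$. In this situation \eqref{eq:lagr} gives
\begin{equation}\label{eq:three}
\alpha\dot d_\pm=2\beta K(d_\pm)-p\,\Gamma+o(1),\qquad \Gamma=K(d_-)+K(d_+)-K(d_-+d_+).
\end{equation}
The function $\Gamma$ is non-decreasing in both $d_-$ and $d_+$.

The first step is the collision, in which the fronts of the two pulses merge with the shock.

\begin{lemma}\label{lem:collision}
One can fix $s'$ and restrict $s$ to a compact interval so that the following holds. There is a time $t_b\in(1,2)$, continuous in $s$, such that $Z=X(0,t_b)$ is negative at one end of the interval and larger than $\alpha$ at the other. At time $t_b$:
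\begin{enumerate}
\item[(a)] $J$ is thin, $P$ and $P'$ have depth at least $1$, and $\min\{d_-,d_+\}=\frac12+\frac E4$.
\item[(b)] $\dep F\ge\dep[z_1,0]+\gamma/4$ and $\dep F'\ge\dep[0,-z_1]+\gamma/4$.
\item[(c)] $[-2,0]$ and $[0,2]$ have depth at most $2\gamma(I+\frac1{10})$, and $\dep[-1,1]\ge2\gamma(I+\frac9{10})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P2), (P3), (S2), and Lemma~\ref{lem:shock}, the three parts of \eqref{eq:datum} evolve independently until $t=1$. Put $\rho=h^{-1/2}$. Fix $s'$ so that the position in (S4) is $-L$. Write the corresponding position for $g$ as $-L+\sigma$, and restrict $s$ to an interval on which $|\sigma|\le\rho$ and at whose ends $\sigma=\pm\rho$.

Let $t_1$ be the first time after $t=1$ at which $Q$ or $Q'$ is at distance $\rho$ from $S$. The values of $u$ between $Q$ and $S$ lie in $[-\beta,4]$, and those between $S$ and $Q'$ lie in $[-4,\beta]$. On $[1,t_1]$ we may therefore apply Lemma~\ref{lem:rules}(ii) to $S$ and, after a change of frame, Lemma~\ref{lem:sweep} with $k=5$ to each pulse. The intervals $P,Q$ have velocities within $C$ of $h/2$, the intervals $P',Q'$ have velocities within $C$ of $-h/2$, and $t_1-1\le C/h$. The position of $S$ and the depths of its subintervals change by at most $C/h$. The intervals $P$ and $P'$ lose depth at most $14$.

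At $t=1$ the label $z_1$ lies to the left of $-\frac32$, and its velocity is at most $4$ until $Q$ comes within $R\alpha$ of it. By Lemma~\ref{lem:sweep}(c), we have $|F|\le\alpha$ before $Q$ reaches $-1$. After this, at least a time $1/h$ elapses until $t_1$. The same holds on the right. Hence at $t_1$ the intervals $F,F'$ have depth at least $\gamma/2$, the intervals $[z_1,0]$ and $[0,-z_1]$ have negative depth, and $|J|\le4\rho$.

Put $t_2=t_1+\gamma/(20B)$. By Lemma~\ref{lem:rules}(i), no depth changes by more than $\gamma/20$ on $[t_1,t_2]$. So $P,F,S,F',P'$ are thin throughout this time interval. Moreover, (b), (c), and the bound for $P,P'$ in (a) hold there. It remains to find a suitable time $t_b<t_2$.

Consider the gap between $P$ and $Q$, and the gap between $Q'$ and $P'$. At $t_1$ both lie between $1/h-o(1)$ and $C/h$. While they exceed $R\alpha$, Lemma~\ref{lem:rules}(iii) with $k=8$ gives $\frac{d}{dt}|J|\le-hK(|J|/\alpha)$. Thus $|J|$ falls to $(R+1)\alpha$ within a time $8\rho/h$, and to $\alpha$ within a further time $O(\alpha)$. While $|J|>(R+1)\alpha$, the fronts $Q$ and $Q'$ still have velocities within $C$ of $\pm h/2$. When $|J|$ reaches $\alpha$, both gaps therefore lie in $[1/(2h),C/h]$, and
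\begin{equation}\label{eq:meet}
|x_0-\sigma/2|\le C/h.
\end{equation}

Now $J$ has the states $\pm(h-\beta)$ on its flanks. By Lemma~\ref{lem:rules}(ii), it gains depth at the rate $2\gamma(h-\beta)$, and its total displacement is $O(\alpha)$. This lasts until the smaller gap equals $(R+1)\alpha$, which takes a time between $h^{-2}/2$ and $Ch^{-2}$. At that point $J$ is thin, and it remains thin for any further time $O(\alpha)$. Hence \eqref{eq:three} holds with $p=h$. If $d_\pm\ge\frac12+\frac E4$, then
\[
\Gamma\ge H(1+E/2)\ge E/(4\log B),\qquad\text{and so}\qquad \alpha\dot d_\pm\le-\beta.
\]
Thus $\min\{d_-,d_+\}$ reaches $\frac12+\frac E4$ after a time $O(\alpha)$. Let $t_b$ be the first time after $t=1$ at which this happens. The crossing is transversal, so $t_b$ is continuous in $s$ by (P4) and (S4). Finally, $t_b-t_1\le Ch^{-3/2}\le CB^{-9/8}$, which gives $t_b<t_2$. The estimate \eqref{eq:meet} still holds at $t_b$, and it yields the claim about $Z$, because $\rho/2>2C/h$.
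\end{proof}

For $Z>0$, define
\begin{equation}\label{eq:tstar}
t_*=t_b+\frac{\alpha}{2\beta\gamma}\log\frac\alpha Z.
\end{equation}
This is continuous in $s$, tends to infinity as $Z\to0$, and is less than $2$ when $Z=\alpha$. We may therefore restrict $s$ further, to a compact interval on which $Z>0$ and
\begin{equation}\label{eq:range}
\text{the range of }s\mapsto\beta t_*\text{ is }\bigl[I+\tfrac13,\,I+\tfrac23\bigr].
\end{equation}

The next lemma is the central step. It shows that the three jumps stay together until $t_*$, and that the increasing parts of $N$ pass from the shock into the outer jumps. Let $P_*=[\min P,-2]$ and $P_*'=[2,\max P']$.

\begin{lemma}\label{lem:bound}
For $t_b\le t\le t_*$, the non-constant part of $u$ lies within $O(\alpha)$ of the origin. At time $t_*$ we have $x_0=\alpha$ and $1\le d_-+d_+\le1+E$. Moreover, $[-1,1]$ is thin, and both $P_*$ and $P_*'$ have depth at least $B/(5\beta\log B)$.
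\end{lemma}

\begin{proof}
In this proof we let $x_\pm$ be the positions of the outer endpoints of $P$ and $P'$, which increases $d_\pm$ by $o(1)$. Put $D=d_-+d_+$. Consider the conditions
\begin{equation}\label{eq:boot}
\begin{gathered}
P,\ F,\ [-1,1],\ F',\ P'\ \text{ have depth at least }\gamma/10,\\
1+4\eps\le D\le1+E,\qquad d_\pm\le1-1/(4B).
\end{gathered}
\end{equation}
Since $Z=o(\alpha)$, the identity \eqref{eq:moment} gives $d_\pm=\frac12+\frac E4+o(1)$ at time $t_b$. So \eqref{eq:boot} holds strictly at $t_b$. We work on the largest interval $[t_b,t']\subset[t_b,t_*]$ on which \eqref{eq:boot} holds. We shall show that it holds strictly there, so that $t'=t_*$.

\emph{Step 1: the middle zone.} If $x_+-\alpha\le x\le x_-+\alpha$, then the whole measure $du$ lies within distance $\alpha$ of $x$. Since $K(r)=\gamma r$ for $|r|\le1$ and $\int x\,du=0$, we have exactly
\begin{equation}\label{eq:flat}
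w(x)=2\beta\gamma x/\alpha.
\end{equation}
We call this range of $x$ the middle zone. Intervals in it lose depth at the rate $2\beta\gamma$. It contains the labels $[-1,1]$, whose depth therefore stays above $2\gamma(\frac9{10}-\frac23)>\gamma/10$. Also, $x_0=\alpha\exp(2\beta\gamma(t-t_*)/\alpha)$ by \eqref{eq:tstar}.

Outside the five thin intervals, $u+\beta$ takes values in $[1,B+1]$ on $(x_-,x_0)$, and so does $\beta-u$ on $(x_0,x_+)$. Thus \eqref{eq:moment} yields $d_\mp\le(B+1)d_\pm+2\beta+o(1)$. Since $D\ge1$, it follows that $d_\pm\ge1/(2B)$, and hence
\[
d_\pm\le1+E-1/(2B)<1-1/(4B).
\]

\emph{Step 2: the distance between the outer jumps.} Let $x_-\le x\le x_0$ and $r\ge1$. Then $x-\alpha r<x_-$ and $x+\alpha r>x_0$, so \eqref{eq:strain} becomes
\begin{equation}\label{eq:left}
\alpha\px w(x)=2\beta\gamma-\int\bigl[\beta-u(x+\alpha r)\bigr]\,\nu(dr).
\end{equation}
The bracket vanishes if $x+\alpha r>x_+$. Otherwise it lies in $[1,B+1]$, unless $x+\alpha r$ belongs to a thin interval. Consider a label at the position $x_-+\alpha\zeta$, where $0\le\zeta\le d_-$. Integrating \eqref{eq:left} in $x$ and using Fubini's theorem, we obtain
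\begin{equation}\label{eq:zeta}
\alpha\dot\zeta=2\beta\gamma\zeta-q\,\bigl[H(D)-H(D-\zeta)\bigr]+o(1)
\quad\text{for some }q\in[1,B+1].
\end{equation}
Take $\zeta=d_-$, note that $H(d_+)=0$, and add the corresponding equation for $d_+$. This gives
\[
\alpha\dot D=2\beta\gamma D-2qH(D)+o(1)\quad\text{for some }q\in[1,B+1].
\]
At $D=1+E$ the right-hand side is negative, since $H(D)\ge E/(2\log B)$. At $D=1+4\eps$ it is positive, since $H(D)\le4\gamma\eps=\beta\gamma/(2B)$. So $D$ reaches neither of its bounds.

\emph{Step 3: transfer to the outer jumps.} For $\eps\le\zeta\le2E$, it follows from \eqref{eq:zeta} and \eqref{eq:drop} that
\[
\alpha\dot\zeta\le2\beta E-\frac{\eps}{\log B}+o(1)\le-\frac{\eps}{2\log B},
\]
where we used $\beta\le B^{-3}$. We call a label \emph{captured} if $\zeta\le\eps$. A label with $\zeta\le2E$ is thus captured within a time $O(\alpha)$, and it remains captured. A label with $\zeta\ge E$ lies in the middle zone. The same statements hold on the right of $x_0$, with distances measured from $x_+$.

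\emph{Step 4: compression of captured labels.} Let $x$ be the position of a captured label on the left. For $1\le r\le1+\eps$, the distance from $x+\alpha r$ to $x_+$ lies in $[2\eps\alpha,E\alpha]$. This set of positions meets neither $P'$ nor $[-1,1]$. By Step~3, it meets $F'$ only during a time interval of length $O(\alpha)$. In the range $r>1+\eps$, the measure $\nu$ has no atoms, so thin intervals contribute $o(1)$ to \eqref{eq:left}. Outside the exceptional time interval, we therefore have
\[
\alpha\px w(x)\le\beta-1/\log B+o(1)<0.
\]
Together with Lemma~\ref{lem:rules}(i), this shows that an interval of captured labels loses depth at most $O(\alpha)$. This applies to $P$ from the time $t_b$ on.

As long as all labels of $F$ have $\zeta\ge E$, the interval $[\min Q,0]$ lies in the middle zone. The difference $\dep F-\dep[z_1,0]$ is then constant, and $\dep[z_1,0]\ge0$. So $\dep F\ge\gamma/4$ by Lemma~\ref{lem:collision}(b). After that, all of $F$ is captured within a time $O(\alpha)$. Hence $\dep F\ge\gamma/4-O(\alpha)$ throughout. The same argument applies to $P'$ and $F'$. Thus \eqref{eq:boot} holds strictly, and $t'=t_*$.

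\emph{Step 5: the final depth.} The interval $[-2,0]$ has nonnegative depth, and it loses depth at the rate $2\beta\gamma$ while it is in the middle zone. By Lemma~\ref{lem:collision}(c) and Step~3, the label $-2$ is therefore captured before the time $(I+\frac18)/\beta$. The same is true of the label $2$. From then on, the points $x+\alpha r$ in Step~4 with $r\le1+\eps$ carry labels in $(1,2)$, where $u=-B$. Hence
\[
\alpha\px w\le\beta-B/\log B+o(1)\qquad\text{on }P_*,
\]
and likewise on $P_*'$. By \eqref{eq:range}, this lasts for a time of at least $5/(24\beta)$, which gives the stated depth.
\end{proof}

We can now prove the main result of this section: two pulses of height $h\le B/4$ release from the shock an upward jump of height $B+\beta$.

\begin{theorem}\label{thm:amp}
Assume \eqref{eq:drop}, and let $g,g'$ be sources of the same type. For small $\alpha$ one can fix $s'$ and restrict $s$ to a compact interval, with a continuous function $t_*(s)$ satisfying \eqref{eq:range}, so that the solution with datum \eqref{eq:datum} has the following properties.
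\begin{enumerate}
\item[(a)] $u=\beta$ for $x\ge3B$ and $0\le t\le t_*+1/B$.
\item[(b)] Let $Q_*=[-1,\max P']$. Then $u=-\beta$ to the left of $P_*$, $u=B$ between $P_*$ and $Q_*$, and $u=\beta$ to the right of $Q_*$.
\item[(c)] At time $t_*+1/B$, the interval $Q_*$ is thin and $\dep P_*\ge B/(10\beta\log B)$. The positions of $P_*$ and $Q_*$ are $\frac{B-\beta}{2B}+o(1)$ and $\frac{B+\beta}{2B}+o(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) is a property of the datum. By Lemmas~\ref{lem:bound} and~\ref{lem:rules}(i), the intervals $P_*$, $[-1,1]$, $P_*'$ remain thin for any time $O(\alpha)$ after $t_*$. So \eqref{eq:three} holds with $p=B+\beta$. At $t_*$, the identity \eqref{eq:moment} gives $d_--d_+=2\beta/p+o(1)$. In the time variable $(t-t_*)/\alpha$, the limit system is
\[
d_\pm'=2\beta K(d_\pm)-p\,\Gamma,
\]
with initial values in the compact set where $d_--d_+=2\beta/p$ and $1\le d_-+d_+\le1+E$.

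We claim that $d_-\to\infty$ and $d_+\to0$ for this system. Both stay positive, and $d_--d_+$ is non-decreasing, since
\begin{equation}\label{eq:diff}
(d_--d_+)'=2\beta\bigl(K(d_-)-K(d_+)\bigr).
\end{equation}
While $d_-\le1$, this difference grows exponentially. During that period $\Gamma=H(d_-+d_+)$, so $d_-+d_+$ stays at most $1+E$, as in Step~2 above. Hence $d_-$ reaches $1$ with $d_+\le E$, and from then on $d_--d_+\ge1-E$. Whenever $d_-\ge1+\eps$ and $d_+\le1$, we have
\[
\Gamma=H(d_-+d_+)-H(d_-)\ge d_+/\log B,\qquad\text{and so}\qquad d_+'\le-d_+.
\]
In particular, $d_+$ cannot increase through $2E$. Then \eqref{eq:diff} shows that $d_-\to\infty$, and the last inequality shows that $d_+\to0$.

By the claim and continuous dependence, there is a time $t_*+O(\alpha)$ at which the gap between $P_*$ and $Q_*$ exceeds $(R+1)\alpha$ and $|Q_*|\le\beta^2\alpha$. From this time on we apply Lemma~\ref{lem:rules}(ii). The interval $Q_*$ gains depth at the rate $\gamma(B-\beta)$, and its velocity is within $B|Q_*|/\alpha\le\beta/2$ of $(B+\beta)/2$. Until $t_*+1/B$, the interval $P_*$ loses depth at most $1$ and has velocity $(B-\beta)/2+o(1)$. The gap therefore keeps growing, and (c) follows. Finally, (a) follows from $|w|\le B$ for $t\le t_b$, and from the description just given for $t\ge t_b$.
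\end{proof}

\section{Zero-filter limit of the nonlocal model}\label{sec:limit}

We now use the pulse produced by Theorem~\ref{thm:amp} as a source for a larger shock. Let $B_k=2^kB_0$ for $k\ge0$, where $B_0$ is large, and let $0<\beta_k\le B_k^{-3}$. Denote by $N_k$, $I_k$, and $\eps_k$ the corresponding objects of Sections~\ref{sec:shock} and~\ref{sec:amp}. For $k\ge1$, put
\[
T_k=\frac{I_k+2/3}{\beta_k},\qquad
\kappa_k=\frac{B_{k-1}}{4(B_k+\beta_k)}\le\frac18,\qquad
\lambda_k=\frac{\kappa_k}{T_k}\le\beta_k.
\]

A \emph{seed} of level $k$ is a step function
\[
h\,\chi_{(0,1/h)}(x-\xi+h/2),\qquad h=B_k^{3/4},\quad \xi\in[-13,-11].
\]
A \emph{spent seed} is a seed mollified with a radius of at most $\frac12$. It is Lipschitz continuous, has mass $1$, takes values in $[0,h]$, and is supported in $[-14-h/2,-10-h/2]$.

Fix $n\ge0$. We define loads and devices of level $k\le n$ by downward recursion. A \emph{load} of level $n$ is a seed of level $n$. A \emph{device} of level $k$ is a function
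\begin{equation}\label{eq:device}
f(x)=\beta_k+N_k(x)+g(x)-g'(-x)-2\beta_k\min\bigl\{(x-B_k^2)^+,1\bigr\},
\end{equation}
where $g$ and $g'$ are loads of level $k$. A \emph{load} of level $k<n$ is a function
\begin{equation}\label{eq:load}
g(x)=\kappa_{k+1}\,f\Bigl(\frac{x+B_k^{3/4}}{\lambda_{k+1}}\Bigr)+e(x),
\end{equation}
where $f$ is a device of level $k+1$ and $e$ is a spent seed of level $k$. A device of level $0$ is called a \emph{tree of height $n$}. We regard its spent seeds as fixed, and the positions $\xi$ of its $2^{n+1}$ seeds as free.

The following facts are checked by induction. A device of level $k$ is supported in $|x|\le B_k^2+1$ and bounded by $B_k+\beta_k$. It has mass $\beta_k(2B_k^2+1)$ and total variation at most $12B_k$. The first term in \eqref{eq:load} is supported within distance $1$ of $-B_k^{3/4}$, and thus to the left of $e$. All loads of level $k$ satisfy (S1) with $B=B_k$ and the same $m\in[1,2]$.

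The next lemma shows that all the collisions in a tree can be tuned by moving its seeds alone.

\begin{lemma}\label{lem:tree}
Consider a tree of height $n$, and assume that \eqref{eq:drop} holds for $(B_k,\beta_k)$, $0\le k\le n$. Then each load of level $k$ becomes a source, with $B=B_k$, when the seeds that it contains are moved along a suitable path depending on $\alpha$. All loads of level $k$ give sources of the same type.
\end{lemma}

\begin{proof}
For small $\alpha$, a seed travels with velocity $h/2$ without changing shape. With $s=\xi$, it is a source of type $(B_n^{3/4},12,1)$.

Let $k<n$, assume the claim for level $k+1$, and consider \eqref{eq:load}. Write $B=B_k$ and $h=B/4$. We apply Theorem~\ref{thm:amp} to the two loads of $f$, with the filter size $\alpha/\lambda_{k+1}$, and then add $\beta_{k+1}$ by means of (P2). Until the time $t_*+1/B_{k+1}$, the non-constant part of this solution lies to the left of $3B_{k+1}+I_{k+1}+1<B_{k+1}^2-1$.

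The rest of the datum consists of the final descent in \eqref{eq:device} and the spent seed $e$. Continued by a constant to the left, it is nonnegative, so its labels do not move to the left. By (P3), the two parts evolve independently until the time in question.

In the variables of \eqref{eq:load}, this time is $t_0=\theta+1/(B_{k+1}T_{k+1})$, where $\theta=t_*/T_{k+1}$. By \eqref{eq:range}, the range of $\theta$ is $[1-1/(3I_{k+1}+2),1]$. We restrict $s$ so that the range of
\[
\xi=-B^{3/4}+\kappa_{k+1}\beta_{k+1}\theta+h(1-\theta)/2
\]
is $[-8,-4]$. This only requires values with $4B^{-1/4}\le1-\theta\le8B^{-1/4}$, which are available by \eqref{eq:I}. For these values, $t_0<1$.

Let $P$ and $Q$ be the rescaled intervals $P_*$ and $Q_*$. The state between them is $h$. At time $t_0$, the interval $Q$ is thin, the gap has a positive limit, and
\[
\dep P\ge\frac{\kappa_{k+1}B_{k+1}}{10(I_{k+1}+2/3)\log B_{k+1}}\ge B^{3/4}+20.
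\]
All states to the right of $Q$ lie in $[0,B^{3/4}]$. Hence Lemma~\ref{lem:sweep} applies on $[t_0,1]$. At $t=1$, the interval $P$ has position $\xi+o(1)$ and depth at least $20$.

Let $z_e$ be the right endpoint of the support of $e$. To the right of this label $u=0$. Its velocity is therefore at most $B^{3/4}/2$, and its position at most $-10$, until $Q$ comes within $R\alpha$ of it. This happens before the time $1-1/h$, when $P$ has already passed $-9$. By Lemma~\ref{lem:sweep}(c), the interval $[\min Q,z_e]$ is thin at $t=1$. So (S3) holds with this interval in place of $Q$.

The label $\max P$ does not depend on $s$, and a further restriction of $s$ gives (S4) with $L=6$. Finally, the velocity of $z_e$ is at least $-o(1)$, and its position at $t=1$ is at most $-5+m/h+o(1)$. This gives (S2).
\end{proof}

The seeds of a tree are discontinuous, and their positions depend on $\alpha$. To obtain one continuous datum, we use the fact that $\beta_{n+1}$ may be chosen after the filter size for the tree of height $n$. The next level can then be made so small in $L^1$ that it has almost no effect at that filter size.

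\begin{theorem}\label{thm:main}
Let $\Phi\in\cF_R$ have a jump at $1$; for example, let $\Phi$ be the top-hat filter. Then there are an absolutely continuous, compactly supported function $u_0$, a time $T>0$, and a sequence $\alpha_n\to0$ with the following property. The solutions $u_{\alpha_n}$ of \eqref{eq:model} and the filtered variables $w_{\alpha_n}$ converge in $C([0,T];L^1(\R))$ to a weak solution $u$ of \eqref{eq:burgers}, and $u(\cdot,T)$ has an upward jump. In particular, $u$ is not the entropy solution with datum $u_0$.

The same conclusion holds for a set of filters in $W^{1,1}(\R)$ that is dense, in the $W^{1,1}$ norm, among all filters in that space.
\end{theorem}

\begin{proof}
Choose $B_0$ so large that all the above results apply and $\nu(\{1\})\ge2/\log B_0$. Then \eqref{eq:drop} holds at every level, for any choice of the $\beta_k$. Let $\beta_0=B_0^{-3}$, and set
\[
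T=\frac{I_0+1/2}{\beta_0}+\frac1{B_0},\qquad
\bar x=\beta_0T+\frac{B_0-\beta_0}{2B_0}.
\]
Consider any tree of height $n$. By Lemma~\ref{lem:tree}, we can apply Theorem~\ref{thm:amp} to its two loads of level $0$, and choose $s$ such that $\beta_0t_*=I_0+\frac12$. As before, the final descent in \eqref{eq:device} does not interfere until time $T$. Hence there are $\alpha_n\le2^{-n}$ and positions of the seeds for which the solution with filter size $\alpha_n$ satisfies
\begin{equation}\label{eq:bad}
\int_{-\infty}^{\bar x+\beta_0/B_0}\bigl|u(x,T)-(B_0+\beta_0)\chi_{(\bar x,\infty)}(x)\bigr|\,dx<2^{-n}.
\end{equation}
Call this tuned tree $u_0^n$. By (P4), there is $\eta_n>0$ such that \eqref{eq:bad} persists, at the filter size $\alpha_n$, when the datum and the filter are each changed by at most $\eta_n$ in $L^1$. Here we admit all filters in $\cF_R$, and all data that are supported in $|x|\le B_0^2+1$ and have total variation at most $12B_0$.

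We now choose the trees inductively. Given $u_0^n$, put $\delta_n=2^{-n-1}\min_{j\le n}\eta_j$. Mollify the seeds of $u_0^n$, so that they become spent seeds, and insert devices of level $n+1$ as in \eqref{eq:load}. Since $\lambda_{n+1}\le\beta_{n+1}$, we can take the mollification radius and $\beta_{n+1}$ so small that the new tree is within $\delta_n$ of $u_0^n$ in $L^1$, for all positions of its seeds. Then we choose $\alpha_{n+1}$ and $u_0^{n+1}$ as above.

The limit $u_0=\lim u_0^n$ is within $\eta_n$ of $u_0^n$. Its solution $u_{\alpha_n}$ therefore satisfies \eqref{eq:bad} for every $n$. Moreover, $u_0$ is the sum over $k\ge0$ of the Lipschitz contributions of the $2^k$ devices of level $k$, counted with their spent seeds but without their sub-devices. Before rescaling, each such contribution has total variation at most $6B_k$. So the $k$th term of the sum has total variation at most
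\[
2^k\kappa_1\cdots\kappa_k\cdot6B_k\le6B_02^{-k}.
\]
The series converges in $W^{1,1}$, and $u_0$ is absolutely continuous.

By (P1), the functions $u_{\alpha_n}$ have uniformly bounded variation and support on $[0,T]$, and they are uniformly Lipschitz in time with values in $L^1$. A subsequence converges in $C([0,T];L^1)$, and $w_{\alpha_n}$ has the same limit $u$. We have $w_\alpha-u_\alpha=k_\alpha\star\px u_\alpha$, where $k_\alpha=K(\cdot/\alpha)-\frac12\sign$ is odd and supported in $[-R\alpha,R\alpha]$. Symmetrising, we find for every test function $\varphi$ that
\[
\Bigl|\int\varphi\,(w_\alpha-u_\alpha)\,\px u_\alpha\,dx\Bigr|\le R\alpha\,\|\px\varphi\|_{L^\infty}\|u_0'\|_{L^1}^2.
\]
Hence $u$ is a weak solution of \eqref{eq:burgers}, as in \cite{BF1,CKP}. By \eqref{eq:bad}, the function $u(\cdot,T)$ jumps from $0$ up to $B_0+\beta_0$ at $\bar x$. This violates \eqref{eq:oleinik}, and proves the first part.

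For the second part, suppose in addition that $\Phi$ is absolutely continuous on $(1,\infty)$. We repeat the construction, but now also modify the filter. At step $n$ we keep an atom of mass at least $2/\log B_n$ at $r=1$. Before choosing $\alpha_{n+1}$, we reduce this atom to $2/\log B_{n+1}$. The removed mass $\mu$ is replaced by the measure
\[
\frac{\mu}{\ell r}\,\chi_{[1,1+\ell]}(r)\,dr,\qquad 0<\ell\le\min_{k\le n}\eps_k.
\]
This preserves $\int\Phi=2\int r\,\nu(dr)=1$, so the new filter belongs to $\cF_R$. For small $\ell$ it differs from the previous one by at most $\delta_n$ in $L^1$. At least half of the removed mass remains in $[1,1+\ell]$. Hence \eqref{eq:drop} continues to hold at all levels constructed so far, and the induction goes through. In the limit $\nu$ is absolutely continuous. We thus obtain the conclusion of the theorem for a filter $\widetilde\Phi\in W^{1,1}\cap\cF_R$, and the total variation of $\widetilde\Phi-\Phi$ is at most four times the original mass $\nu(\{1\})$.

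Finally, let $\Psi\in W^{1,1}$ be any filter. For small $\eta>0$, the function $\min\{(\Psi-\eta)^+,\Psi(0)-2\eta\}$ has compact support and attains its maximum on an interval $[-a,a]$ with $a>0$. Add $\eta\chi_{(-a,a)}$ and normalise the mass. The resulting filter tends to $\Psi$ in the $BV$ norm as $\eta\to0$, and its jump tends to zero. After a dilation, which only rescales $\alpha$, it is of the kind just considered for some $R$. Since the $\delta_n$ can be taken as small as we please, the corresponding filters $\widetilde\Phi$, dilated back, converge to $\Psi$ in $W^{1,1}$.
\end{proof}

\begin{remark}
By the scaling in (P2), the time $T$ in Theorem~\ref{thm:main} can be prescribed, while the support and the $W^{1,1}$ norm of $u_0$ are made arbitrarily small. Thus smallness in $W^{1,1}$ does not restore convergence to the entropy solution.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BF1} H.~S. Bhat and R.~C. Fetecau, \emph{A Hamiltonian regularization of the Burgers equation}, J. Nonlinear Sci. \textbf{16} (2006), 615--638.

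\bibitem{BF2} H.~S. Bhat and R.~C. Fetecau, \emph{The Riemann problem for the Leray--Burgers equation}, J. Differential Equations \textbf{246} (2009), 3957--3979.

\bibitem{CDH} G.~M. Coclite, N.~De Nitti, and K.~Huang, \emph{Singular limit for a class of nonlocal conservation laws via compensated compactness}, arXiv:2511.15631.

\bibitem{CKR} G.~M. Coclite, K.~H. Karlsen, and N.~H. Risebro, \emph{A nonlocal Lagrangian traffic flow model and the zero-filter limit}, arXiv:2302.03889.

\bibitem{CCMS} M.~Colombo, G.~Crippa, E.~Marconi, and L.~V. Spinolo, \emph{Nonlocal traffic models with general kernels: singular limit, entropy admissibility, and convergence rate}, Arch. Ration. Mech. Anal. \textbf{247} (2023), Paper No.~18.

\bibitem{CCS} M.~Colombo, G.~Crippa, and L.~V. Spinolo, \emph{On the singular local limit for conservation laws with nonlocal fluxes}, Arch. Ration. Mech. Anal. \textbf{233} (2019), 1131--1167.

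\bibitem{CKP} J.-M. Coron, A.~Keimer, and L.~Pflug, \emph{Nonlocal transport equations---existence and uniqueness of solutions and relation to the corresponding conservation laws}, SIAM J. Math. Anal. \textbf{52} (2020), 5500--5532.

\bibitem{Daf} C.~M. Dafermos, \emph{Hyperbolic conservation laws in continuum physics}, third ed., Springer, Berlin, 2010.

\bibitem{GVW} S.~S. Ghoshal, P.~Venkatesh, and E.~Wiedemann, \emph{A non-conservative, non-local approximation of the Burgers equation}, arXiv:2410.16743.

\bibitem{Ler} J.~Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. \textbf{63} (1934), 193--248.

\bibitem{NM1} G.~Norgard and K.~Mohseni, \emph{A regularization of the Burgers equation using a filtered convective velocity}, J. Phys. A \textbf{41} (2008), 344016; arXiv:0806.0400.

\bibitem{NM2} G.~Norgard and K.~Mohseni, \emph{On the convergence of the convectively filtered Burgers equation to the entropy solution of the inviscid Burgers equation}, Multiscale Model. Simul. \textbf{7} (2009), 1811--1837; arXiv:0805.2176.

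\end{thebibliography}

\end{document}
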